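\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tot}[1]{\langle #1\rangle}

\title{The Discrete Minimum Backlog Problem Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{discrete minimum backlog problem} (MBP) is played on a directed graph with a cup on every vertex. In each round an adversary distributes one unit of water among the cups, and a player crosses one edge and empties the cup she arrives at. Bender et al., who introduced the game, left open how hard it is to play optimally.

We show that it is \emph{undecidable} whether the player can keep all cups at or below a given integer level. The problem is $\Pi^0_1$-complete, that is, equivalent to the non-halting problem. This holds for the unmodified game: edges have unit length, the cups start empty, and the adversary may pour anywhere.

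The optimal backlog can nevertheless be computed to any prescribed accuracy. It follows that it can exceed an integer by less than any computable bound, and that no computable bound limits the number of rounds the adversary needs.
\end{abstract}

\section{Introduction}

We study the complexity of the \textbf{minimum backlog problem} (\textbf{MBP}) of Bender, Fekete, Kr\"oller, Liberatore, Mitchell, Polishchuk and Suomela~\cite{mbp}. In this game a server travels through a network and clears buffers while an adversary fills them. Bender et al.\ found an asymptotically optimal strategy for buffers in the plane, and they proved PSPACE-hardness for a variant in which the adversary also has a location. For the basic game on a graph, they left the hardness of optimal play as an open question. We answer it: no algorithm decides the game.

\subsection{Motivation}

Suppose that a mobile collector serves a given sensor network, and that we must choose the size of the sensors' buffers. We would like to know whether a proposed size can ever overflow. On a complete graph there is a closed formula. On other graphs one would hope for an algorithm, even a slow one: the graph is finite, the levels are bounded, and the rules consult a level only to declare an overflow. The one infinite feature of the game is that water can be divided arbitrarily finely. This turns out to be enough to simulate arbitrary computations.

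\subsection{Discrete MBP}

An instance of the \textbf{discrete MBP} is a strongly connected, unweighted directed graph $G=(V,E)$ with a start vertex. Every vertex holds a \textbf{cup}, and all cups start empty. A round has two steps:
\begin{itemize}
\item The \textbf{adversary} divides one unit of water among the cups as he wishes.
\item The \textbf{player} crosses one outgoing edge and empties the cup at its head.
\end{itemize}
Both see the whole position. The \textbf{backlog} is the supremum of the water levels over all cups and all times, and $\val(G)$ is the infimum of the backlogs that the player can guarantee. Given a capacity $B$, a cup \textbf{overflows} if its level exceeds $B$.

\subsection{Results}

Our main result is the following (Sections~\ref{sec:tech}--\ref{sec:analysis}).

\begin{theorem}\label{thm:main}
Given an instance $G$ of the discrete MBP and an integer $B$, it is undecidable whether $\val(G)\le B$. The problem is $\Pi^0_1$-complete under many-one reductions.
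\end{theorem}

Two simple observations show how far this goes (Section~\ref{sec:prelim}):
\begin{itemize}
\item \emph{Finite horizons}: If $\val(G)>B$, the adversary can force an overflow within a finite number of rounds, and this can be verified.
\item \emph{Approximation}: The value can be computed to within $\varepsilon$ in time $(|V|/\varepsilon)^{O(|V|)}$.
\end{itemize}
Either bound in the next statement would therefore give a decision procedure.

\begin{corollary}
Consider all graphs $G$ and integers $0\le B<\val(G)$. No computable function of $|V|$ bounds the number of rounds that the adversary needs to exceed $B$. No computable function of $|V|$ bounds $1/(\val(G)-B)$.
\end{corollary}

\section{Background and Related Work}

Cup games go back to Dietz and Sleator~\cite{ds}, who analysed the rule of emptying the fullest cup. Later work determined the optimal backlog, exactly or asymptotically, with several processors~\cite{bfk}, with conflicts between cups~\cite{bhw,bhk}, and with imperfect information~\cite{jkl}. The last of these papers also surveys the area. To our knowledge, no cup game was known to be undecidable.

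The closest hardness results concern games with finitely many positions. The localized MBP, whose loads are integers, is PSPACE-hard~\cite{mbp}. If the filling rates are fixed in advance, one obtains bamboo trimming and pinwheel scheduling. These are NP-hard~\cite{km}, and pinwheel scheduling is PSPACE-complete~\cite{pin}. So is the related problem of patrolling a graph under deadlines~\cite{ho}.

Undecidability is known in richer models, such as weighted timed games~\cite{bbr,bjm} and multiclass queueing networks~\cite{gk}. From the work on timed games we borrow the general scheme in which one side simulates a computation and the other may challenge any step by a linear test. There the designer of the game supplies guards, resets and control states, none of which the MBP has.

We reduce from the emptiness problem for probabilistic automata~\cite{nh,cl,rote}. Repeating an accepted word to collect a positive average reward is an idea of Madani, Hanks and Condon~\cite{mhc}. Our rings resemble the gadgets of Hamiltonian path reductions~\cite{gj}, in which the entrance determines the exit.

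\section{Preliminary Observations}\label{sec:prelim}

\subsection{Finite Horizons}

\begin{lemma}\label{lem:finite}
The following are equivalent: \emph{(a)} $\val(G)\le B$; \emph{(b)} for every $T$, the player can avoid an overflow for $T$ rounds; \emph{(c)} she can avoid an overflow forever. For a given $T$, the condition in \emph{(b)} is decidable.
\end{lemma}

\begin{proof}
The value of the $T$-round game is obtained from a continuous function by alternately maximizing over a simplex and minimizing over finitely many moves. It is therefore attained, and (a) implies (b).

Call a position good if the player can survive any finite number of rounds from it. After any pour in a good position, one of her finitely many moves works for infinitely many horizons, and so leads to a good position. Thus (b) implies (c), which implies (a). Finally, the condition for a fixed $T$ is a first-order sentence over $(\mathbb R,+,<)$ with rational constants.
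\end{proof}

\subsection{Approximating the Value}

Let $\val_K(G)$ be the value when the adversary must pour multiples of $1/K$. It is at most $|V|^2$, since the player can repeat a closed walk through all vertices. Hence it can be found by solving finite games with $(K|V|)^{O(|V|)}$ positions.

\begin{lemma}
$\val_K(G)\le\val(G)\le\val_K(G)+|V|/K$.
\end{lemma}

\begin{proof}
The first inequality is clear. For the second, the player plays optimally against an imaginary adversary. The deficit of a cup is the total real water poured into it minus the total imaginary water. After each real pour she places $K$ imaginary portions of size $1/K$, each into a cup whose deficit is currently positive. All deficits then stay above $-1/K$, and they sum to zero, so they stay below $|V|/K-1/K$. The real and imaginary levels of a cup differ by the change in its deficit since it was last emptied, which is at most $|V|/K$.
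\end{proof}

\section{Techniques}\label{sec:tech}

The reduction has two ingredients: an undecidable problem that tolerates errors (Section~\ref{sec:pfa}), and a way of storing numbers in long paths (Section~\ref{sec:paths}).

\subsection{Probabilistic Automata}\label{sec:pfa}

Vectors are rows, $e_h$ is the $h$th unit vector, and $\norm{\cdot}$ is the $\ell_1$ norm. For a word $w$, we write $M_w$ for the product of the matrices of its letters.

\begin{theorem}[{Condon and Lipton~\cite{cl}; see Rote~\cite[Theorem~1]{rote}}]\label{thm:pfa}
The halting problem many-one reduces to the following question. Given two rational stochastic $n\times n$ matrices $M_0,M_1$ and an index $h\ne1$, is there a word $w\in\{0,1\}^*$ with $e_1M_we_h^{\mathsf T}>1/2$?
\end{theorem}

Fix such an automaton, and let $f$ be the column vector $e_h^{\mathsf T}-\frac12\mathbf 1$. A word $w$ is \emph{accepted} if $e_1M_wf>0$. For $q,p\in\mathbb R^n$ and $b\in\{0,1\}$, define four \emph{gain functions}:
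\begin{align*}
\Psi_{1,b}(q,p)&=-\norm{p-qM_b} &&\text{(read the letter $b$)},\\
\Psi_{2,0}(q,p)&=-\norm{p-q} &&\text{(copy)},\\
\Psi_{2,1}(q,p)&=qf-\min_{x\ge0}\norm{p-xe_1} &&\text{(collect and reset)}.
\end{align*}
Expanding the absolute values shows that $\Psi_{i,b}$ is the minimum of a finite set $\mathcal F_{i,b}$ of linear forms with rational coefficients in $[-1,1]$. For the reset, note that $\min_{x\ge 0}\norm{p-xe_1}=\max(0,-p_1)+\sum_{h\ge2}|p_h|$.

\begin{lemma}\label{lem:sound}
Suppose that no word is accepted. Let $\Psi_1,\dots,\Psi_T$ be any sequence of gain functions, and let $q_t,p_t$ be any vectors. Then
\[
\sum_{t=1}^T\Psi_t(q_t,p_t)\le\norm{q_1}+\sum_{t=1}^{T-1}\norm{q_{t+1}-p_t}.
\]
\end{lemma}

\begin{proof}
Let $E_t$ be the distance subtracted in $\Psi_t(q_t,p_t)$. Consider a reset at step $t$. If it is the first reset, put $s=1$ and $x=q_1$. Otherwise let $s$ be the previous reset, and let $x$ be the nonnegative multiple of $e_1$ nearest to $p_s$. Let $w$ be the word read in steps $s,\dots,t-1$. Stochastic matrices do not increase the norm, so
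\[
q_tf\le xM_wf+\norm{q_t-xM_w}\le xM_wf+\sum_{r=s}^{t-1}\bigl(E_r+\norm{q_{r+1}-p_r}\bigr).
\]
The term $xM_wf$ is at most $\norm{q_1}$ at the first reset, and at most $0$ at the others. The ranges of summation are disjoint. Add these inequalities and subtract $\sum_tE_t$.
\end{proof}

\subsection{Long Paths}\label{sec:paths}

The \emph{path load} of a directed path $a_1,\dots,a_\ell$ is
\[
\max_i\,\bigl(\text{level of }a_i-(\ell-i)\bigr).
\]
It is nonnegative, and pouring $x$ units on the path raises it by at most $x$. Just after the player has walked along the path, it is $0$. If she spent one extra round on the way, it is at most $1$, and also at most the amount poured on the path during the walk. A long path thus acts as a single cup that takes $\ell$ rounds to empty.

Our graph consists mostly of such paths, called stations. It also has one much longer path, the corridor. The player must traverse the corridor from time to time, since its last cup would otherwise overflow. She survives this only if the total load of the stations is at most a threshold $\theta$ when she enters.

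Between traversals she patrols a cyclic route, from which she can branch into \emph{tests}. A test empties a chosen set of stations and then enters the corridor. Keeping the load above $\theta$ after every test takes nearly all of the adversary's water, and it forces the loads to follow a run of the automaton. He has water to spare for the corridor only if the run accepts.

Two gadgets make this work. A vertex does not record how the player reached it, so she could change routes at a shared station; \emph{rings} make this unprofitable. Linear tests are convex, so the adversary could mix the two letters; \emph{switches} force him to choose one.

\section{Discrete MBP: The Graph}\label{sec:graph}

\subsection{Parameters}

Let $k$ be a common denominator of the coefficients of all forms in the sets $\mathcal F_{i,b}$. From now on, vectors have an additional coordinate $0$, whose coefficient in every form is zero. We write $\tot p$ for the sum of all $n+1$ coordinates of $p$.

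There are two \emph{blocks}, numbered $1$ and $2$. Each consists of one \emph{switch ring} followed by $4k(n+1)$ \emph{data rings}. The data rings are divided into classes $0,\dots,n$ of $4k$ rings each.

A \emph{test} at $i\in\{1,2\}$ consists of a \emph{type} $b\in\{0,1\}$, a form $\varphi\in\mathcal F_{i,b}$, and a set of data rings. From class $h$ of each block, this set contains exactly $k(2-\kappa)$ rings. Here $\kappa$ is the coefficient in $\varphi$ of $p_h$ for block $i$, and of $q_h$ for the other block. Number all possible tests $1,\dots,m-1$; note that $m\ge5$. Put
\[
P=1000,\qquad J=mP,\qquad g=J+P.
\]

Each ring has $m$ stations, numbered modulo $m$. There are also two \emph{decision stations} $d_1$ and $d_2$. The total number of stations is $N=2+2m(1+4k(n+1))>90$.

The last parameter is a large even integer $L$. Throughout, $O(1)$ denotes a quantity with a bound that is computable from the automaton and independent of $L$ and of the play. We choose $L$ so large that the finitely many inequalities below hold.

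\subsection{Stations and Links}

A \emph{station} $v$ is a directed path with $L_v$ vertices, where $L_v=L$ in a ring and $L_v=L+P$ for a decision station. Its last vertex is its \emph{end}.

Station $1$ of each switch ring is a \emph{switch}. Besides its path $a_1,\dots,a_L$, it has a \emph{side cup} $s$ with edges $a_{L-N-2}\to s\to a_{L-N-1}$. The \emph{detour} through $s$ costs one extra round.

The \emph{corridor} is a directed path $z_1,\dots,z_Z$, with $Z$ chosen below. Its last vertex $z=z_Z$ is the start vertex, and it has an edge to the first vertex of every station.

A \emph{link of length $\ell$} is a new directed path with $\ell$ interior vertices. It leads from the end of a station to the first vertex of a station or of the corridor. We add the following links.
\begin{enumerate}
\item \emph{Ring links}, of length $0$, from each station of a ring to the next.
\item \emph{Route links}, of length $J$, which join up these routes:
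\begin{itemize}
\item The \emph{main route} is the cycle through $d_2$, the rings of block $1$, $d_1$, and the rings of block $2$. It enters each ring at station $1$ and leaves it from station $0$.
\item The route of test number $r$ at $i$ starts at $d_i$. It enters the switch ring of block $3-i$ at station $2$, by a link common to all tests at $i$, and leaves that ring from the switch. It then visits the data rings of the test, those of block $i$ first. It enters each at station $r+1$ and leaves it from station $r$.
\end{itemize}
There is one exception. In a test of type $1$, the link out of the switch starts at the side cup and has length $J+N+2$. This \emph{side link} takes exactly as long as the detour followed by a link of length $J$.
\item An \emph{exit link}, of length $g-100-b$, from the last station of each test of type $b$ to the corridor.
\item \emph{Generic links}, of length $g$, from every station to every station, itself included, and to the corridor.
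\end{enumerate}

Finally, there is a \emph{service path} with $3g$ vertices. Its first vertex has edges from $z$, from the end of every station, and from the last interior vertex of every link. Its last vertex has edges to the first vertex of every station and to the first interior vertex of every link. The cups inside links and on the service path are \emph{auxiliary}. From $z$ or from the end of a station, the player can \emph{sweep} all of them in $O(1)$ rounds and then go to any station.

The \emph{nominal load} is $L+P$ for a station in a ring, and $L+P+J$ for a decision station. Walking through a ring or a decision station, together with the route link into it, takes as many rounds as its total nominal load, plus one if she passes a side cup. Let $S$ be the total nominal load of all stations except one decision station, and put
\[
\theta=S+g-100=(N-1)L+O(1),\qquad c=(N-\tfrac12)L.
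\]

\subsection{The Length of the Corridor}

Let $\lambda(u,v)$ be $0$ if a ring link leads from $u$ to $v$, $J$ if a route link does (side links included), and $g$ otherwise. Let $\zeta(u)$ be the length of the shortest link from $u$ to the corridor, so that $g-101\le\zeta(u)\le g$. For a station $j$, define
\[
H_j=\min\Bigl\{\sum_{h<N}\lambda(v_h,v_{h+1})+\zeta(v_{N-1})+\zeta(v_N)\Bigr\},
\]
where the minimum is over all orderings $v_1,\dots,v_N$ of the stations with $v_N=j$. Put
\[
\Theta_j=2c+1-L_j-\sum_vL_v-H_j,\qquad Z=\sum_j\Theta_j-\theta,\qquad B=Z+c.
\]
These are integers, with $\Theta_j=(N-2)L+O(1)$ and $Z=(N^2-3N+1)L+O(1)$. This completes the instance $(G,B)$.

\begin{lemma}\label{lem:order}
The minimum defining $H_j$ is attained by an ordering that uses no route link out of a switch.
\end{lemma}

\begin{proof}
Call the rings and the decision stations \emph{parts}. Consider the reference ordering that starts just after the part containing $j$ and follows the main route. If $j$ lies in a ring, it enters that ring last, at the station after $j$, by a generic link. It uses no route link out of a switch.

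The reference ordering has the fewest possible steps that are not ring links, and at most one of them is generic. One more such step would cost at least $J>P+101$. So an optimal ordering traverses each ring in one piece, by ring links. If $j$ lies in a ring, this determines $v_{N-1}$, and no ordering with a generic step beats the reference ordering. If $j$ is a decision station, the reference ordering has no generic step, and the same conclusion follows from $P>101$.

It remains to consider an ordering that has no generic step and uses a route link out of a switch. From that point on it follows a test, which visits no decision station. So it has already followed the main route from one decision station through block $i$ to $d_i$, and started the test there. But the first data ring of the test lies in block $i$, and would be visited twice.
\end{proof}

\subsection{Measuring the Water}

The \emph{load} of a station is its path load. For a switch it is instead the maximum of the path load and the \emph{side load}, which is the level of the side cup minus $1$. The \emph{weight} of a station is its path load plus the level of its side cup, if it has one. We write
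\begin{itemize}
\item $X$ for the total load of the stations,
\item $W$ for their total weight plus the water in the auxiliary cups,
\item $Y$ for the path load of the corridor.
\end{itemize}
We have $X\le W$, and one round raises $X$ and $W+Y$ by at most $1$ each. The \emph{reach} of a cup $u$ is its level plus $\dist(z,u)$. For a cup in station $j$, it is at most the load of $j$ plus $L_j$.

We will often \emph{designate} one cup in each station $j$: its end ($\beta_j=0$) or, in a switch, the side cup ($\beta_j=1$). The \emph{designated load} is the level of that cup minus $\beta_j$. The reach of the cup is then its designated load plus $L_j-N\beta_j$. Write $|\beta|=\sum_j\beta_j$ and
\[
\Theta_j^\beta=\Theta_j+N\beta_j-|\beta|,\qquad T_j^\beta=\sum_vL_v+|\beta|+H_j.
\]
The position of the side cup was chosen so that, for every $\beta$,
\begin{equation}\label{eq:theta}
\sum_j\Theta_j^\beta=\theta+Z,\qquad \Theta_j^\beta+L_j-N\beta_j=2c+1-T_j^\beta .
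\end{equation}

\section{Discrete MBP: The Corridor}\label{sec:corridor}

We now show that $\theta$ is the exact threshold for surviving the corridor.

\subsection{Above the Threshold}

\begin{lemma}\label{lem:attack}
Fix designated cups. Suppose that the player steps on $z_1$, and that there are numbers $y_j\le3L$, each at most the designated load of station $j$, with $\sum_jy_j>\theta+1$. Then the adversary can force an overflow.
\end{lemma}

\begin{proof}
We use the following observation. If the player steps on $z_1$ while $z$ holds more than $c+1$, or while a designated cup has reach more than $c+1$, then the adversary wins by pouring only into that cup.

The player needs $Z-1$ more rounds to arrive at $z$. By \eqref{eq:theta}, in this time the adversary can raise the reach of every designated cup $j$ to at least $2c+1-T_j^\beta+2\eta$, for some $0<\eta<1$. Restart the clock when she arrives at $z$. Call a station \emph{served} once its designated cup has been emptied. He now pours into $z$, with two exceptions.
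\begin{enumerate}
\item Suppose she steps on an unserved station $i$ while exactly one other station $j$ is unserved. He then raises the reach of $j$ to $c+1-\zeta(i)+\eta$. This takes at most $\delta-\eta$ units, where
\[
\delta=T_j^\beta-\zeta(i)-c=L/2+O(1).
\]
So he is done before she can serve $i$.
\item Suppose she has served $i$ and only $j$ is left. The first time she steps on a link to the corridor, on the service path, or on a station other than $j$, or bypasses the designated cup of $j$, he pours into $j$ for $2g$ rounds.
\end{enumerate}
If she never returns to the corridor, $z$ overflows. Otherwise consider the moment when she next steps on $z_1$.

\emph{All stations are served}, with $i$ and $j$ last. By the definition of $H_j$, this has taken at least $T_j^\beta-\zeta(i)+1=c+\delta+1$ rounds. The last use of the first exception diverted at most $\delta-\eta$. Any other diversion is matched by at least as many additional rounds. Indeed, an earlier use of the first exception came with a traversal that served nothing, which wastes $L-O(1)$ rounds. The second exception came with such a traversal or with the service path, which wastes at least $2g$ rounds. So $z$ holds more than $c+1$.

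\emph{Only $j$ is unserved.} The second exception was triggered at least $\zeta(i)$ rounds ago. So the reach of $j$ exceeds $c+1$.

\emph{Two or more stations are unserved.} Each of their designated cups still holds $(N-2)L-O(1)$. Raising all designated reaches to $c+2$ therefore costs at most
\[
N(c-L)-2(N-2)L+O(1)=(N^2-\tfrac72N+4)L+O(1)<Z-1.
\]
He does this while she is in the corridor, and then pours only into $z$. Serving all stations takes at least $NL>c+1$ rounds. So the observation applies the next time she steps on $z_1$, and if she never does, $z$ overflows.
\end{proof}

\subsection{At or Below the Threshold}

An \emph{entry} is the moment at the last interior vertex of a link, just before the round in which the player moves to $z_1$. It is \emph{safe} if
\begin{equation}\label{eq:safe}
Y\le c,\qquad \text{every cup outside the corridor has reach}\le c,\qquad X\le\theta,\qquad W\le\theta+\tfrac L{10}.
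\end{equation}
In particular, an entry with $Y\le c$ and $W\le(N-2)L+O(1)$ is safe. No cup of the corridor can overflow while $Y\le c$.

\begin{lemma}\label{lem:survive}
From a safe entry, or from the initial position, the player can avoid an overflow until she either makes another safe entry, or arrives at the end of a station $j$ with $W+Y\le(N+1)L$ and $Y+\zeta(j)\le c$.
\end{lemma}

\begin{proof}
The first two conditions in \eqref{eq:safe} prevent an overflow while she is in the corridor. Restart the clock when she arrives at $z$. Then $Y=0$, every cup outside the corridor has reach at most $B$, and
\[
X\le\theta+Z,\qquad W\le\theta+Z+\tfrac L{10}=N(N-2)L+\tfrac L{10}+O(1)\le B.
\]
The initial position satisfies these bounds too. Call a station \emph{light} if its load is at most $(N-2)L-L/(20N)$ and its weight is at most $(N-2)L+L/5$.

\emph{Case 1: some cup outside the corridor has reach above $B-2L$.} The path load or level that accounts for this cup contributes more than $B-3L-O(1)$ to $W$. The rest of $W$ is thus at most $2.6L+O(1)$. She walks to the cup along a shortest path, finishes its station or link, and goes to the corridor. This takes $L+O(1)$ rounds, so the entry is safe.

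In the other two cases she selects a station $j$ and first traverses all the others.

\emph{Case 2: Case 1 fails, and some station $j$ is light.} She sweeps the auxiliary cups. She then traverses the stations other than $j$ in order of decreasing weight, using generic links and taking the detours. The auxiliary cups and the first station are emptied in time because Case 1 fails. Every later station has weight at most $B/2$, so its cups do not overflow either.

\emph{Case 3: Case 1 fails, and no station is light.} Then every weight exceeds $(N-2)L-L/(20N)$. The bound on $W$ shows that every weight is at most $(N-2)L+L/5$. As no station is light, every load exceeds $(N-2)L-L/(20N)$, and hence $W-X\le L/5$. Put $\beta_v=1$ for the switches whose side load exceeds the path load, and $\beta_v=0$ otherwise. By \eqref{eq:theta}, some station $j$ has load at most $\Theta_j^\beta$. She follows the ordering of Lemma~\ref{lem:order} for this $j$, taking the detours where $\beta_v=1$.

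In both cases she is at the end of a station $i$ at time $\tau=(N-1)L+O(1)$, with only $j$ left. Let $\tau'$ be the time at which she would finish $j$, and put
\[
\delta=\tau'+\zeta(j)-c=L/2+O(1).
\]
After the next pour, she checks how much water has been poured outside the corridor since time $0$.

If it is at least $\delta$, she traverses $j$. Then $Y\le\tau'-\delta=c-\zeta(j)$. At most $L/5$ of the original $W$ remains, so $W+Y\le(N+1)L$.

Otherwise she takes the shortest link to the corridor. At the entry $Y\le\tau+\zeta(i)\le c$, and less than $\delta+\zeta(i)-1$ has been poured outside the corridor. At most $(N-2)L+L/5+O(1)$ of the original $W$ remains, so $X\le W\le\theta$.

It remains to bound the reaches. In Case 2, the cups of $j$ have reach at most
\[
(N-2)L-\tfrac L{20N}+L+\tfrac L2+O(1)\le c.
\]
In Case 3 we have $\delta+\zeta(i)=T_j^\beta-c$. By \eqref{eq:theta}, the side cup of $j$ (if $\beta_j=1$) or each cup on its path (if $\beta_j=0$) has reach at most
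\[
(2c+1-T_j^\beta)+(T_j^\beta-c-1)=c.
\]
In both cases all other cups have reach at most $2L$. So the entry is safe.
\end{proof}

\section{Discrete MBP: Adversary's Strategy}\label{sec:adversary}

In this section we assume that some word $w$ is accepted, and we show that the adversary can force an overflow. He keeps the corridor blocked by the threat of Lemma~\ref{lem:attack}, and he saves up water in $z$.

\subsection{Plans}

Number the visits to decision stations along the main route by $t$, with $d_1$ at odd $t$. \emph{Period} $t$ leads from visit $t-1$ to visit $t$. At visit $t$, the block traversed in period $t$ is \emph{new} and the other is \emph{old}.

A \emph{plan} consists of bits $b_t$ and vectors $p_t$ for $t\ge0$. Write $\Psi_t=\Psi_{i,b_t}(p_{t-1},p_t)$, where $i\equiv t\pmod 2$. The bits $b_0,\dots,b_5$ are arbitrary. Coordinates $1,\dots,n$ of $p_t$ are zero for $t\le5$, and step $6$ resets them to $e_1/10$. From then on the plan repeats a cycle of $2|w|$ steps. The odd steps read the letters of $w$ exactly. The even steps copy, except that the last one resets to $e_1/10$.

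Thus $\Psi_t=0$, except at the end of each cycle, where $\Psi_t=\rho:=e_1M_wf/10>0$. Put $\varepsilon=\rho/(4|w|)$. The sums $\sigma_t=\sum_{s=1}^t(\Psi_s-2\varepsilon)$ stay in $[-0.4,0]$. Choose coordinate $0$ of $p_t$, and a number $a_t$, so that
\begin{equation}\label{eq:budget}
2\tot{p_t}=\sigma_t-b_t-b_{t+1},\qquad a_t+4\tot{p_t}+b_{t+1}+\varepsilon=b_{t-1}.
\end{equation}
Substituting gives
\begin{equation}\label{eq:blocked}
a_t+2\tot{p_t}+2\tot{p_{t-1}}+\Psi_t=\varepsilon .
\end{equation}

The plan gives a \emph{target} load to each station that the player leaves during period $t$. The target is the nominal load, plus $a_t$ for the decision station, and plus $p_{t,h}/(km)$ for a station in class $h$. The switch is refilled at its side cup if $b_{t+1}=1$, and at its end otherwise.

The second equation in \eqref{eq:budget} is the budget of period $t$. The side cup filled two periods earlier forces $b_{t-1}$ extra rounds, the new side cup costs $b_{t+1}$ extra units, and $\varepsilon$ is left for $z$. We have $|a_t|<6$ and $4\norm{p_t}<6$. So at any time the targets differ from the nominal loads by less than $24$ in total.

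\subsection{Regular Moves}

For each station the adversary keeps a designated cup, a target, and a \emph{balance}. The balance is at most the target and at most the designated load, and he may lower it at will. When the player finishes a station, he regards it as empty. The \emph{shortfall} $D$ is the total amount by which the balances of the other stations fall short of their targets.

A \emph{move} takes the player from the end of a station $u$ to the end of the next station $v$ that she steps on. If she leaves a switch by a side link, we count the first $N+2$ vertices of that link as the rest of the switch. Then every route link has length $J$, and passing a side cup always costs one round.

Until she steps on $v$, he pours into the designated cup of $u$, except that anything beyond $L/2$ units goes to $z$. At that point he knows what kind of move she is making. While she walks along $v$, he first makes the payments specified below, which total $O(1)$, and then gives the rest to $u$.

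A \emph{pass} is a sequence of at most $m$ consecutive stations of a ring. It is a \emph{main}, \emph{test}, or \emph{stray} pass. The \emph{regular} moves are the following:
\begin{itemize}
\item a route link out of a decision station, which starts a main or a test pass;
\item a ring link that continues a pass;
\item a route link out of the $m$th station of a pass, which starts a pass of the same kind or leads to a decision station.
\end{itemize}
On each route link, and on the first ring link of each pass, he brings all stations other than $u$ up to their targets. On the other ring links he makes no payment.

On the main route he follows the plan. He gives $\varepsilon$ to $z$ in the last move of each period, and the extra round of an unplanned detour also goes to $z$. In test and stray passes he keeps the current targets, refills stations at their ends, and gives nothing to $z$.

Apart from $\varepsilon$ and the single units at switches, a regular move changes $D$ by the target of $u$ minus the duration of the move. With nominal loads in place of targets, this change is
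\begin{itemize}
\item $+P$ on a ring link or a link out of a decision station,
\item $-(m-1)P$ on a link between rings,
\item $-mP$ on a link into a decision station.
\end{itemize}
By \eqref{eq:budget}, $D=0$ exactly at each decision station. A stray pass will always be started with $D=P-200$. Hence at the $i$th station of a pass,
\begin{equation}\label{eq:short}
D=iP\pm30\quad\text{(main or test pass)},\qquad D=iP-200\pm30\quad\text{(stray pass)}.
\end{equation}

Suppose that a regular move of a main or test pass ends in a switch whose designated cup she has not emptied. We call this a \emph{miss}. As an exception to the rule above, he then keeps the balance of the switch, and her next move counts as irregular.

\subsection{Irregular Moves}

Suppose that, without a miss, she takes the ring link out of the $m$th station of a pass. She is then \emph{overrunning} until she leaves the ring. In each such move he gives $1/m$ to $z$ and the rest to the end of $u$.

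The shortfall with which the pass began was paid off at the expense of its first station, and the overrun begins by emptying that station. From then on, all stations outside the ring are at their targets. Every station of the ring except her current one has balance at least $L-1/m$, or $L-1$ for the switch. So during an overrun,
\begin{equation}\label{eq:over}
D\le(m-1)P+30.
\end{equation}

Every other move is \emph{irregular}. There are three possibilities.
\begin{enumerate}
\item The move uses a generic link or the service path. She then spends at least $g=(m+1)P$ rounds between the stations.
\item It uses a route link too early or during an overrun. She then spends $mP$ rounds between the stations, and $D\le(m-1)P+30$.
\item It follows a miss.
\end{enumerate}
Suppose that he spent all the water of the move on the balances. In the first two cases the new shortfall would be at most $40$ if $v$ is in a ring, and at most $40-P$ if $v$ is a decision station. After a miss, and also if $v=u$, the station $u$ needs no refill, and he has $L/2-O(1)$ units to spare. In every case he has at least $P-70$ units more than after a regular move.

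He uses this margin to \emph{restart}.
\begin{itemize}
\item If $v$ is a decision station or station $1$ of a ring, he starts a new plan at the corresponding point of period $3$ or $4$. He chooses its first bits to agree with the designated cups of the switches, taking the bit $0$ for $v$ itself if it is a switch. The change of targets costs less than $48$.
\item Otherwise he keeps the targets and starts a stray pass with $D=P-200$.
\end{itemize}
He leaves the required shortfall at $u$, or at any other station if $v=u$. At least one unit remains, and it goes to $z$.

\subsection{The Corridor Stays Blocked}

Suppose that the player goes from the end of a station $u$ to $z_1$. We claim that the balances then sum to more than $\theta+1=S+g-99$, so that Lemma~\ref{lem:attack} applies. This is clear after a miss, since the switch contributes about $L$ more. Otherwise, note that the nominal loads of the stations other than $u$ sum to $S$ if $u$ is a decision station, and to $S+J$ if not.

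If she uses a generic link or the service path, then by \eqref{eq:short} and \eqref{eq:over} the balances sum to at least $S+g-54$.

If she uses an exit link anywhere except at the $m$th station of a test pass, then $D\le J-170$. The balances sum to at least $S+g$.

In the remaining case she has followed a test $(b,\varphi)$ from a visit $t$ without a miss. He has credited all water poured since that visit. In each class, $k(2+\kappa)$ rings of equal balance were left untouched. So the balances sum to $\theta+1$ plus
\[
a_t+2\tot{p_t}+2\tot{p_{t-1}}+\varphi(p_{t-1},p_t)+[\text{she passed the side cup}]-b.
\]
If $b=b_t$, this is at least $\varepsilon$ by \eqref{eq:blocked}. If $b=0$ and $b_t=1$, she took the detour. Since $\varphi(p_{t-1},p_t)\ge-0.2$ and $\Psi_t\le0.1$, the expression is then at least $0.7$. The case $b=1$, $b_t=0$ is a miss. This proves the claim.

\begin{lemma}\label{lem:yes}
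If some word is accepted, the adversary can force an overflow.
\end{lemma}

\begin{proof}
He first pours into $z$ until the player steps on $z_1$; if she never does, $z$ overflows. While she is in the corridor, he puts $2L$ units into the end of every station. If she returns to the corridor before stepping on a station, Lemma~\ref{lem:attack} applies. Otherwise he restarts at her first station, which requires only lowering balances, and he plays as above.

If she enters the corridor again, Lemma~\ref{lem:attack} applies. If she does not, the level of $z$ grows without bound. Indeed, $z$ gains at least $\min(\varepsilon,1/m)$ in every completed period, every overrunning move and every irregular move. A sequence of test or stray passes has bounded length, and long stays on auxiliary vertices feed $z$ directly.
\end{proof}

\section{Discrete MBP: Player's Strategy}\label{sec:player}

From now on we assume that no word is accepted. The player begins with the strategy of Lemma~\ref{lem:survive}, and she returns to it after every safe entry. When that lemma leaves her at the end of a station, she continues with the following two phases.

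\subsection{Levelling}

Put $\Gamma=g+P+2$. At the end of a station, if $W\le(N-2)L$, she takes the shortest link to the corridor. Otherwise she goes by a generic link to a station of largest weight and traverses it, with the detour if it is a switch. The phase ends when, after such a move, no weight exceeds $L+\Gamma$.

A move takes at most $L+\Gamma-1$ rounds, and every move except possibly the first removes more than $L+\Gamma$ from $W$. So the phase is finite, and $W+Y\le(N+2)L+O(1)$ between moves. She starts a move only when $W>(N-2)L$, so $Y\le5L+O(1)$ after every move. Together with Lemma~\ref{lem:survive}, this shows that nothing overflows and that any entry made in this phase is safe.

\subsection{Patrolling}

Let $Y_0\le5L+O(1)$ be the value of $Y$ after levelling. She sweeps the auxiliary cups and goes to the station that follows her last one on the main route. She then follows the main route, taking a detour exactly when the side cup holds more than $1$.

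Number her visits to decision stations $0,1,2,\dots$, with new and old blocks as before. The \emph{deviation} of a station is its load minus its nominal load. At visit $t$, define:
\begin{itemize}
\item $a_t$, the deviation of the other decision station;
\item $\gamma_t$, the total deviation of the new switch ring;
\item $p_t$ and $q_t$, where $4p_{t,h}$ and $4q_{t,h}$ are the total deviations of class $h$ in the new and the old block.
\end{itemize}

For $t\ge1$, consider the old switch. Let $b_t=1$ if its side load exceeded its path load \emph{at visit $t-1$}, and $b_t=0$ otherwise. Let $o_t$ be what a test of type $b_t$ would leave there. That is, $o_t$ is its current path load if $b_t=1$, and the positive part of its current side load if $b_t=0$. If she is at $d_i$, put $\Psi_t=\Psi_{i,b_t}(q_t,p_t)$ and
\[
V_t=a_t+\gamma_t+o_t+2\tot{p_t}+2\tot{q_t}+\Psi_t .
\]

With a constant $R=O(1)$ to be fixed below, she applies the first rule that fits.
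\begin{enumerate}
\item If some weight exceeds $L+R$, she traverses a station of largest weight, with its detour, and then goes to the corridor. She uses generic links.
\item If $X\le S-R$, she takes the generic link to the corridor.
\item If $t\ge1$ and $V_t\le0$, she takes a test of type $b_t$, skipping the side cup if $b_t=0$. Its form is one that attains $\Psi_t$. In each class it contains the rings of largest total load.
\item Otherwise she continues on the main route.
\end{enumerate}

\section{Discrete MBP: Analysis}\label{sec:analysis}

We show that patrolling causes no overflow, and that it can end only with a safe entry. The main step is to bound the water that the adversary can save.

\subsection{The Total Weight}

At every visit, the total weight of the stations is at most
\begin{equation}\label{eq:fifo}
(N-1)L+C,
\end{equation}
where $C=O(1)$ does not depend on $R$. To see this, note that a traversal on the main route leaves at most $1$ unit of a station's earlier weight. It also leaves only $O(1)$ weight in that station altogether.

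Suppose that she has traversed $h<N$ stations since levelling. This took $hL+O(1)$ rounds. The station where levelling ended had weight $O(1)$, and the other $N-1-h$ untraversed stations had weight at most $L+\Gamma$ each. This gives \eqref{eq:fifo}. If $h\ge N$, consider her last $N$ traversals. All but $O(1)$ of the weight was poured after the first of them ended, which was $(N-1)L+O(1)$ rounds ago.

Fix $R=C+3g$, taking $C\ge0$. Call a visit \emph{balanced} if neither rule 1 nor rule 2 applies. At a balanced visit, every station other than her own has load and weight $L+O(1)$. In particular $\gamma_t$, $p_t$ and $q_t$ are $O(1)$.

\subsection{The Adversary Cannot Save Water}

Let $\Phi_t$ be the value of $W+Y-Y_0$ at visit $t$.

\begin{lemma}\label{lem:save}
At every visit that the player makes, $\Phi_t\le(N-1)L+O(1)$, with a constant independent of $t$.
\end{lemma}

\begin{proof}
For $t=0$ this follows as \eqref{eq:fifo} did, because she swept the auxiliary cups. If she makes visit $1$, then visit $0$ was balanced, and so $\Phi_1\le\Phi_0+O(1)$. Now suppose that she makes visit $T+1$, with $T\ge1$. Then visits $0,\dots,T$ were balanced, and $V_t>0$ for $1\le t\le T$.

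Between visits $t$ and $t+1$ she traverses the old block and the other decision station. The number of rounds is their total nominal load, plus one if she takes the detour. We claim that
\begin{equation}\label{eq:drop}
\Phi_{t+1}-\Phi_t\le-\bigl(a_t+4\tot{q_t}+\gamma_{t-1}+o_t\bigr).
\end{equation}
The terms $a_t$ and $4\tot{q_t}$ account for the decision station and the data rings. The old switch ring was new at visit $t-1$, and its loads have not decreased since. So it suffices to show that she removes from the switch at least its load at visit $t-1$, plus $o_t$, plus one if she takes the detour.

If $b_t=0$, the path load covers the load at visit $t-1$. She takes the detour whenever $o_t>0$, and a detour removes at least $1+o_t$. If $b_t=1$, she takes the detour, and it removes at least $1$ plus the load at visit $t-1$. The path load then covers $o_t$. This proves \eqref{eq:drop}.

Add $V_t>0$ to the right side of \eqref{eq:drop}, and sum over $1\le t\le T$:
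\[
\Phi_{T+1}-\Phi_1\le\gamma_T-\gamma_0+\sum_{t=1}^T\bigl(2\tot{p_t}-2\tot{q_t}+\Psi_t\bigr).
\]
The block that is new at visit $t$ is not traversed before visit $t+1$. Hence $q_{t+1}\ge p_t$ in every coordinate, and $\tot{q_{t+1}}-\tot{p_t}=\norm{q_{t+1}-p_t}$. The right side therefore equals
\[
O(1)-2\sum_{t=1}^{T-1}\norm{q_{t+1}-p_t}+\sum_{t=1}^T\Psi_t ,
\]
which is at most $O(1)$ by Lemma~\ref{lem:sound}.
\end{proof}

\subsection{Every Entry Is Safe}

At a balanced visit the stations account for $(N-1)L-O(1)$ of $\Phi_t$. By Lemma~\ref{lem:save}, the auxiliary water and $Y-Y_0$ are then $O(1)$. At any other visit they are at most $NL/2+O(1)$, since at most one period has passed since a balanced visit or the start of patrolling. So nothing overflows on the main route, even if she stays on it forever. We check \eqref{eq:safe} for the three ways of leaving it.

\emph{Rule 1.} She removes more than $L+R$ and spends at most $L+3g$ rounds. By \eqref{eq:fifo} and the choice of $R$, the entry has $X\le(N-1)L\le\theta$. By Lemma~\ref{lem:save}, $W\le(N-1)L+O(1)$. Every station that she did not traverse had at most half of the total weight. So $Y$ and all reaches are at most $(N/2+6)L+O(1)\le c$.

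\emph{Rule 2.} At the entry $X\le S-R+g\le\theta$. The other conditions follow as for rule~1.

\emph{Rule 3.} In class $h$ of the new block she leaves the $k(2+\kappa)$ rings of least load, out of $4k$. Their total deviation is at most $(2+\kappa)p_{t,h}$, and likewise in the old block. So the stations that she does not visit, together with the leftover $o_t$, exceed their nominal loads by at most $V_t$ in total. For either type, the time until the entry is the nominal load of the visited stations plus $g-100$. Hence
\[
X\le S+V_t+g-100\le\theta .
\]
Each traversal takes $L+O(1)$ rounds and removes at least $L-O(1)$ from $W$. For the switch this holds because visit $t-1$ was balanced. Thus $W\le(N-1)L+O(1)$. A test contains fewer than $3N/4$ stations, so $Y$ and all reaches are at most $(3N/4+5)L+O(1)\le c$.

Every entry is therefore safe, and we have proved the following.

\begin{lemma}\label{lem:no}
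If no word is accepted, the player can avoid an overflow forever.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:finite}, the problem is in $\Pi^0_1$. The instance $(G,B)$ is computable from the automaton. By Lemmas~\ref{lem:finite}, \ref{lem:yes} and~\ref{lem:no}, $\val(G)\le B$ if and only if no word is accepted. Theorem~\ref{thm:pfa} completes the proof.
\end{proof}

\section{Conclusions}

The discrete MBP is undecidable, although its value can be approximated to any accuracy. This settles the question of Bender et al.\ about the hardness of the game as they defined it, on directed graphs.

Our rings and switches rely on one-way edges, so the proof does not cover undirected graphs or the geometric MBP. Whether these are decidable remains open. The margin by which the adversary wins is also extremely small, and the reduction says nothing about the complexity of approximating the value within a fixed factor.

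\begin{thebibliography}{99}
\small

\bibitem{bfk} M.~A. Bender, M.~Farach-Colton, and W.~Kuszmaul. Achieving optimal backlog in multi-processor cup games. In \emph{Proc.\ STOC}, 2019.

\bibitem{mbp} M.~A. Bender, S.~P. Fekete, A.~Kr\"oller, V.~Liberatore, J.~S.~B. Mitchell, V.~Polishchuk, and J.~Suomela. The minimum backlog problem. \emph{Theoretical Computer Science} 605, 2015. arXiv:0804.4819.

\bibitem{bhk} M.~H.~L. Bodlaender, C.~A.~J. Hurkens, V.~Kusters, F.~Staals, G.~J. Woeginger, and H.~Zantema. Cinderella versus the wicked stepmother. In \emph{Proc.\ IFIP TCS}, 2012.

\bibitem{bhw} M.~H.~L. Bodlaender, C.~A.~J. Hurkens, and G.~J. Woeginger. The Cinderella game on holes and anti-holes. In \emph{Proc.\ WG}, 2011.

\bibitem{bjm} P.~Bouyer, S.~Jaziri, and N.~Markey. On the value problem in weighted timed games. In \emph{Proc.\ CONCUR}, 2015.

\bibitem{bbr} T.~Brihaye, V.~Bruy\`ere, and J.-F. Raskin. On optimal timed strategies. In \emph{Proc.\ FORMATS}, 2005.

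\bibitem{cl} A.~Condon and R.~J. Lipton. On the complexity of space bounded interactive proofs. In \emph{Proc.\ FOCS}, 1989.

\bibitem{ds} P.~Dietz and D.~Sleator. Two algorithms for maintaining order in a list. In \emph{Proc.\ STOC}, 1987.

\bibitem{pin} D.~Fotakis, S.~Kanellopoulos, G.~Mitropoulos, A.~Pagourtzis, C.~Papadimitriou, C.~Pergaminelis, and T.~Tolias. Pinwheel scheduling is PSPACE-complete. arXiv:2611.34869, 2026.

\bibitem{gk} D.~Gamarnik and D.~Katz. On deciding stability of multiclass queueing networks under buffer priority scheduling policies. arXiv:0708.1034, 2007.

\bibitem{gj} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.

\bibitem{ho} H.-M. Ho and J.~Ouaknine. The cyclic-routing UAV problem is PSPACE-complete. arXiv:1411.2874, 2014.

\bibitem{jkl} K.~Jasi\'nska, J.~Kuszmaul, and G.~Lee. The semi-oblivious cup game: an imperfect information setting. arXiv:2602.18610, 2026.

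\bibitem{km} R.~Kleinberg and A.~Mishra. NP-hardness and a PTAS for the pinwheel problem. arXiv:2604.13974, 2026.

\bibitem{mhc} O.~Madani, S.~Hanks, and A.~Condon. On the undecidability of probabilistic planning and related stochastic optimization problems. \emph{Artificial Intelligence} 147, 2003.

\bibitem{nh} M.~Nasu and N.~Honda. Mappings induced by PGSM-mappings and some recursively unsolvable problems of finite probabilistic automata. \emph{Information and Control} 15, 1969.

\bibitem{rote} G.~Rote. Probabilistic finite automaton emptiness is undecidable. arXiv:2405.03035, 2024.

\end{thebibliography}

\end{document}
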